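\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\eps{\varepsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\Sing{\operatorname{Sing}}
\def\intr{\operatorname{int}}
\def\id{\operatorname{id}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\title{Baker domains with prescribed inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every inner function which has no fixed point in the unit
disk, and whose singularities form a set of logarithmic capacity zero, is
conformally conjugate to an entire function on a Baker domain. In
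particular, hyperbolic and simply parabolic Baker domains exist in every
degree. This answers questions of Fagella and Henriksen and of Evdoridou,
Rempe and Sixsmith. The capacity condition is sharp. It is necessary if
the singular values accumulate only at a set of capacity zero on the unit
circle, but it is not necessary in general.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{intro}

The \emph{Fatou set} of a transcendental entire function $f$ consists of
the points near which the iterates $f^n$ form a normal family, and the
remaining points make up the \emph{Julia set}; see~\cite{Bergweiler}.
In this paper a \emph{Baker domain} is a component $U$ of the Fatou set
such that $f(U)\subset U$ and $f^n\to\infty$ in~$U$. Such a domain is
simply connected~\cite{Baker}, so there is a conformal map $\phi$ from
the unit disk $\D$ onto~$U$. The map $g=\phi^{-1}\circ f\circ\phi$ is an
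inner function without fixed point in~$\D$. We say that $g$ is
\emph{associated} with~$U$.

The iterates of $g$ converge to a point $p$ of the unit circle $\T$, the
Denjoy--Wolff point. We write $\Sing(g)$ for the set of points of $\T$ to
which $g$ has no analytic continuation. This set is empty exactly when
$f|_U$ has finite degree, that is, when $g$ is a finite Blaschke product.
By work of Cowen~\cite{Cowen}, $U$ is \emph{hyperbolic}, \emph{simply
parabolic} or \emph{doubly parabolic}. If $p\notin\Sing(g)$, the three
cases occur when $p$ is an attracting fixed point of $g$, a parabolic one
with one petal, and a parabolic one with two petals, respectively.

Let $\Theta\subset\T$ be the set where $\phi$ has radial limit $\infty$,
and let $\Xi\subset\T$ be the set of points near which $\phi$ is
unbounded. Bargmann~\cite{Bargmann} showed that $\overline\Theta=\Xi=\T$
in the doubly parabolic case. Answering questions of Fagella and
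Henriksen~\cite{FH} and of Baker and Dom\'inguez~\cite{BD}, Bergweiler
and Zheng~\cite{BZ} proved the following.

\begin{thma}
There are entire functions with simply parabolic Baker domains, and
entire functions with hyperbolic Baker domains, which are not univalent
in these domains and for which $\Xi\neq\T$.
\end{thma}

Their construction does not determine $g$ or~$\Xi$. The problem of
deciding which inner functions are associated with invariant Fatou
components is attributed to Lyubich by Evdoridou, Rempe and
Sixsmith~\cite{ERS}. They realize all doubly parabolic finite Blaschke
products on Baker domains, and they leave open which other finite
Blaschke products occur. Indeed, no hyperbolic or simply parabolic Baker
domain of finite degree greater than one appears to be known. The
question whether one exists goes back to~\cite[p.~385]{FH}, and
Betsakou~\cite{Betsakou} has recently excluded a natural class of
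logarithmic lifts as a source of examples. The boundaries of such
domains are studied in~\cite{BFJK,Jove}.

To state our main result, let $\Sigma(g)$ be the closure of the set of
points of $\T$ whose orbit meets $\Sing(g)\cup\{p\}$. Unless $g$ is a
M\"obius map, $\Sigma(g)$ contains the Julia set of $g$ and differs from
it at most by the backward orbit of $p$; cf.~\cite[Lemma~8]{BD}
and~\cite[Theorem~2.34]{Bargmann}. We always have $\Sigma(g)\subset\Xi$.
For if $\phi$ is bounded near $\xi\in\T$, then $\xi\neq p$ and $g$ has
bounded valence near~$\xi$. Hence $\xi\notin\Sing(g)$, and $\phi$ is
bounded near $g(\xi)$.

\begin{thm}\label{thm1}
Let $g$ be an inner function without fixed point in $\D$ such that
$\Sing(g)$ has logarithmic capacity zero. Then there are a
transcendental entire function $f$, a Baker domain $U$ of $f$ and a
conformal map $\phi:\D\to U$ with
\[
f\circ\phi=\phi\circ g.
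\]
Moreover, $\Sing(g)\subset\Theta$, the map $\phi$ extends to a continuous
map $\overline\D\setminus\Sigma(g)\to\C$, and
$\overline\Theta=\Xi=\Sigma(g)$.
\end{thm}

Thus $\Xi$ is as small as it can be. No assumption is made on the
critical or asymptotic values of~$g$.

\begin{cor}\label{cor1}
A finite Blaschke product is associated with a Baker domain if and only
if it has no fixed point in~$\D$. For each $d$ with $2\le d\le\infty$
there are simply parabolic and hyperbolic Baker domains of degree $d$
with $\Xi\neq\T$.
\end{cor}

For the second statement, apply Theorem~\ref{thm1} to the inner function
\[
w\mapsto aw+1-\sum_{1\le j<d}\frac{2^{-j}}{w-1/j}
\]
of the upper halfplane. It has degree $d$, and it is simply parabolic for
$a=1$ and hyperbolic for $a=2$. The interval $(2,\infty)$ is invariant,
so it does not meet~$\Sigma(g)$.

We turn to the converse. By Beurling's theorem $\Theta$ has capacity
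zero. So Theorem~\ref{thm1} characterizes the inner functions associated
with Baker domains for which $\Sing(g)\subset\Theta$. This inclusion is
known to hold if the singular values in $U$ form a compact
set~\cite[Theorem~1.2]{ERS}, or if $U$ is postsingularly separated in the
sense of Jov\'e and Fagella~\cite[Theorem~C]{JF}. Part~(a) of the next
theorem uses a condition on $g$ alone. A \emph{singular value} of $g$ is
a point of $\D$ having no neighborhood over which $g$ is a covering.

\begin{thm}\label{thm2}
{\rm(a)} Suppose that the singular values of an inner function $g$
accumulate at $\T$ only in a set of capacity zero. Then $g$ is associated
with a Baker domain if and only if $g$ has no fixed point in $\D$ and
$\Sing(g)$ has capacity zero.

{\rm(b)} For every compact set $A\subset\T$ of positive capacity there is
an inner function $g$ without fixed point in $\D$, with
$\Sing(g)\subset A$, which is not associated with any Baker domain.
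\end{thm}

By (b), capacity zero cannot be replaced in Theorem~\ref{thm1} by a
weaker restriction on the size of $\Sing(g)$. One might hope that (a)
holds for all inner functions. This is false.

\begin{thm}\label{thm3}
There is a Baker domain whose associated inner function $g$ satisfies
$\Sing(g)=\T$.
\end{thm}

We do not know a description of all inner functions that are associated
with Baker domains.

The function in Theorem~\ref{thm1} is a limit of functions defined on
larger and larger domains, each exactly conjugate to $g$ on a part
of~$\overline\D$. We use Arakelian's theorem, which was brought into
dynamics by Eremenko and Lyubich~\cite{EL}, Shishikura's principle of
quasiconformal surgery~\cite{Shishikura}, the usual pullback argument,
and the length--area argument behind the Gross star theorem. For the
realization of prescribed dynamics on wandering sets see~\cite{EMR}. The
difficulty here is that $U$ is invariant: when $\Sing(g)\cup\{p\}$ is
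moved to infinity, all its preimages have to follow. We control them by
a barrier condition, which resembles the definition of nice sets in
one-dimensional dynamics.

\section{Inner functions near the unit circle}\label{inner}

In Sections~\ref{inner}--\ref{proof1}, $g$ is as in Theorem~\ref{thm1}.
We extend $g$ by reflection. It maps $\T\setminus\Sing(g)$ into $\T$ and
has no critical points there. We put
\[
E=\Sing(g)\cup\{p\},\qquad E^*=\{r\zeta: r\ge1,\ \zeta\in E\}.
\]
The set $E$ is compact and has capacity zero. So it is totally
disconnected, and $E^*$ has area zero. We write $D(a,r)$ for the open
disk with center $a$ and radius $r$. Starlike means starlike with respect
to~$0$.

\begin{lem}\label{expansion}
Let $X\subset\overline\D\setminus E$ be compact, and let $\Lambda(X)$ be
the set of points whose orbit never leaves~$X$.
\begin{itemize}
\item[(a)] $\Lambda(X)$ is a compact nowhere dense subset of~$\T$. The
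points of $\T$ whose orbit leaves $X$ at a point not in $E$ contain a
dense open subset of~$\T$.
\item[(b)] For each neighborhood $N$ of $X$ there is $r_0>0$ with the
following property. Suppose that $z,\dots,g^{k-1}(z)\in X$ and
$g^k(z)\in\Delta=D(\zeta,r_0)$, where $k\geq1$ and $\zeta\in\T$. Then the
branch $\gamma$ of $g^{-k}$ taking $g^k(z)$ to $z$ exists in $\Delta$, and
$g^j(\gamma(\Delta))\subset N$ for $0\le j<k$. The diameter of
$\gamma(\Delta)$ tends to $0$ uniformly as $k\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Use a M\"obius coordinate $w$ in which $\D$ is the upper halfplane and
$p=\infty$. Then $g$ takes the form
\[
w\mapsto aw+b+\int\Big(\frac1{t-w}-\frac t{1+t^2}\Big)\,d\nu(t)
\]
with $a\ge1$, $b$ real and $\nu\ge0$. If this is a translation, orbits
leave $X$ in bounded time and everything is clear. Otherwise the
derivative $a+\int(t-x)^{-2}d\nu(t)$ exceeds $1$ at every real point $x$
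where the map is holomorphic. Hence $g$ expands the metric $|dw|$ by a
factor $c>1$ at all $z$ for which $z$ and $g(z)$ are close to $X\cap\T$.

Orbits in $\D$ tend to $p$, so $\Lambda(X)\subset\T$, and by expansion
$\Lambda(X)$ contains no arc. The rest of (a) holds since $E$ is nowhere
dense in $\T$ and $g$ is locally injective on $\T\setminus E$. If
$z\in X$ and $g(z)$ is close to $\T$, then $z$ is close to $X\cap\T$. So
in (b) the first inverse branch exists for small $r_0$, and all later
ones exist and contract.
\end{proof}

\begin{defin}
Let $\frac12\le\rho<1$ and let $J\supset E$ be a finite union of open
arcs of $\T$ with disjoint closures. We call
\[
S=\{r\zeta: r>\rho,\ \zeta\in J\}
\]
a \emph{system of channels} if for each endpoint $a$ of $J$ there is
$k\ge1$ with $g(a),\dots,g^{k-1}(a)\notin\overline J$ and
$g^k(a)\in J\setminus E$. Given $S$, we write
\[
\Omega=\overline\D\setminus S,\qquad \Lambda=\Lambda(\Omega).
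\]
\end{defin}

Every compact set disjoint from $E^*$ is disjoint from the closure of
some system of channels, with $\rho$ as close to $1$ as we wish. To see
this, cover $E$ by a thin union $J_1$ of open arcs and apply
Lemma~\ref{expansion}(a) to $\T\setminus J_1$. Then enlarge $J_1$
slightly, choosing the new endpoints one at a time from the resulting
dense open set so that none lies on the orbit of another.

Every orbit starting in $\Omega\setminus\Lambda$ enters the open set~$S$.
Compactness therefore gives the next lemma.

\begin{lem}\label{transient}
Let $C\subset\Omega\setminus\Lambda$ be compact and let $N\supset\Omega$
be open. There are a compact set $S_0\subset S$, an integer $k_0$ and a
neighborhood $C'\subset N\setminus S_0$ of $C$ such that for each
$z\in C'$ there is $k\le k_0$ with $z,\dots,g^{k-1}(z)\in N$ and
$g^k(z)\in\intr S_0$.
\end{lem}

\begin{lem}\label{boxes}
For every sufficiently small neighborhood $N$ of $\Omega$ there are open
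sets $B_m\supset\Lambda$, $m\ge0$, with the following properties.
\begin{itemize}
\item[(a)] $\overline{B_0}\subset N\setminus\overline S$,
$\ \overline{B_{m+1}}\subset B_m$ and $B_{m+1}=N\cap g^{-1}(B_m)$.
\item[(b)] $B_m$ is a finite union of Jordan domains with disjoint
closures, and $g$ maps each component of $\overline{B_{m+1}}$ conformally
onto a component of $\overline{B_m}$.
\item[(c)] $\bigcap_m B_m=\Lambda$, and the diameters of the components
of $B_m$ tend to~$0$.
\end{itemize}
\end{lem}

\begin{proof}
If $\Lambda=\emptyset$, take $B_m=\emptyset$. Otherwise note that
$\Omega\cap g^{-1}(\Lambda)=\Lambda$ and that $\Lambda$ contains no
endpoint of~$J$. Thus $\Lambda\cap\overline S=\emptyset$, and
$\overline N\cap g^{-1}(\Lambda)=\Lambda$ for small~$N$. Let $B_0$ be the
$r$-neighborhood of $\Lambda$ in the metric $|dw|$ used above. It is a
union of disks of equal radius centered on a line. So it has the shape
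required in (b) for all but countably many~$r$.

Let $r$ be small. A point $z\in\overline N$ with $g(z)\in\overline{B_0}$
is then close to~$\Lambda$. The local inverse taking $g(z)$ to $z$ maps
a point of $\Lambda$ nearest to $g(z)$ into~$\Lambda$. Hence
$\dist(z,\Lambda)\le\dist(g(z),\Lambda)/c$. Consequently
$N\cap g^{-1}(\overline{B_0})$ is a compact subset of $B_0$ on which $g$
is an unbranched covering of~$\overline{B_0}$. The sets defined by (a)
now have the stated properties.
\end{proof}

\section{Preliminary lemmas}\label{prelims}

We write $K(\Phi)$ for the maximal dilatation of~$\Phi$. Uniform
convergence of homeomorphisms of $\C$ refers to the spherical metric. We
use the standard facts on quasiconformal maps in~\cite{BF,LV}, including
the gluing lemma of Bers and Rickman. Arakelian's
theorem~\cite[Chapter~IV]{Gaier} says the following. Let $A\subset\C$ be
closed, and suppose that its complement in the sphere is connected and
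locally connected at~$\infty$. Then every function continuous on $A$ and
holomorphic in $\intr A$ is a uniform limit of entire functions on~$A$.

\begin{lem}\label{extension}
For $K\ge1$ and $r<1$ there is $K'$ such that every $K$-quasiconformal
self-map of $\D$ has the same boundary values as some
$K'$-quasiconformal self-map which is conformal in $D(0,r)$.
\end{lem}

\begin{proof}
We may assume that the map fixes $0$, and lift it to the upper halfplane
by $z=e^{2\pi i\zeta}$. The boundary map is quasisymmetric and commutes
with $x\mapsto x+1$. Its Beurling--Ahlfors extension is therefore a
translation on the line $\im\zeta=1$. Use this translation above the
line. This settles the case $r=e^{-2\pi}$. In general, precompose with a
radial map which is linear in $D(0,r)$.
\end{proof}

The next lemma is a form of the pullback argument. The sets $N$ and $B_m$
are those of Lemma~\ref{boxes}.

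\begin{lem}\label{pullback}
Let $\Phi:\C\to\C$ be quasiconformal, $F=\Phi\circ g\circ\Phi^{-1}$ and
$m\ge1$. Let $G$ be continuous in $\Phi(N)$ and equal to $F$ outside
$\Phi(B_m)$. Suppose that $G$ is injective and $K$-quasiconformal on each
component of $\Phi(B_m)$, and holomorphic in $G^{-1}(\Phi(B_m))$. Then
there is a quasiconformal map $\Psi:\C\to\C$ with $K(\Psi)\le K\,K(\Phi)$
such that $\Psi=\Phi$ outside $B_m$ and $G\circ\Psi=\Psi\circ g$ in~$N$.
In particular, $G$ is holomorphic in $\Psi(B_{m+1})$.
\end{lem}

\begin{proof}
Put $\Psi_0=\Phi$. Define $\Psi_{k+1}=\Phi$ outside $B_m$, and
\[
\Psi_{k+1}=(G|_{\Phi(D)})^{-1}\circ\Psi_k\circ g
\]
on each component $D$ of~$B_m$. Since $g(\partial D)$ is disjoint from
$B_m$, we have $\Psi_k(g(D))=\Phi(g(D))=G(\Phi(D))$, and $\Psi_{k+1}$ is
a homeomorphism. On $B_m\setminus B_{m+1}$ it equals
$G^{-1}\circ\Phi\circ g$. On $B_{m+1}$ it is $\Psi_k$ composed on both
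sides with conformal maps. Thus $K(\Psi_k)\le K\,K(\Phi)$ for all~$k$.
Moreover, $\Psi_{k+1}=\Psi_k$ outside $B_{m+k}$, so $\Psi_k$ converges to
a quasiconformal map~$\Psi$. The functional equation holds in $B_m$ by
construction, and in $N\setminus B_m$ because $g(N\setminus B_m)$ is
disjoint from~$B_m$.
\end{proof}

We need Shishikura's principle in the following form.

\begin{lem}\label{straighten}
Let $\Psi:\C\to\C$ be quasiconformal and let $V$ be open with
$\Psi(p)\notin\overline V$. Let $G:V\to\C$ be quasiregular and nowhere
locally constant, with $G\circ\Psi=\Psi\circ g$ in $\D\cap\Psi^{-1}(V)$.
For $w\in\C$ let $n(w)\in\{0,1,\dots,\infty\}$ be the first time at which
the orbit of $w$ is outside~$V$. Suppose that $G_{\overline w}=0$ a.e.\
outside a set $Z\subset V$, that $n(w)<\infty$ for $w\in Z$, and that the
dilatation of $G^{n(w)}$ at $w$ is at most $K$ for a.e.\ $w\in Z$.

Let $\mu^0$ be the Beltrami coefficient of $\Psi^{-1}$ on
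$\Psi(\D)\setminus V$, and $0$ elsewhere. Let $\mu(w)$ be the pullback of
$\mu^0$ by $G^{n(w)}$ if $n(w)<\infty$, and $0$ otherwise. Then there is
a quasiconformal map $\theta$ with coefficient $\mu$ fixing $0$ and~$1$,
and $K(\theta)$ is at most $K$ times the maximal dilatation of~$\mu^0$.
The map $\theta\circ G\circ\theta^{-1}$ is holomorphic, and
$\theta\circ\Psi$ is conformal in~$\D$.
\end{lem}

\begin{proof}
The bound follows by stopping an orbit at its first visit to~$Z$. The
coefficient $\mu$ is $G$-invariant, since orbits that never leave $V$
avoid~$Z$. Every orbit in $\Psi(\D)$ leaves $V$, and $g$ is holomorphic.
Hence $\mu$ is the coefficient of $\Psi^{-1}$ throughout $\Psi(\D)$. Now
apply the measurable Riemann mapping theorem.
\end{proof}

Recall that if $\|\mu_n\|_\infty\le k<1$ and $\mu_n\to0$ a.e., then the
corresponding maps $\theta_n$ tend uniformly to the identity.

The capacity hypothesis enters through the last lemma, which rests on the
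classical representation of starlike functions by potentials.

\begin{lem}\label{comb}
Let $I\subset\T$ be a finite union of disjoint closed arcs whose
interiors cover $E$, and let $0<\eps<1<M$. There are quasiconformal maps
$h_n:\C\to\C$, equal to the identity outside
$\{r\zeta:1-\eps<r<4M,\ \zeta\in I\}$, such that
\begin{itemize}
\item[(a)] $|h_n|\ge M$ on $E^*$;
\item[(b)] $h_n\to\id$ locally uniformly in $\overline\D\setminus E$, and
$K(h_n|_\D)\to1$;
\item[(c)] each point outside $\overline\D\cup E^*$ lies outside
$h_n(\D)$ for large~$n$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\nu_n$ be the equilibrium measure of
$E_n=\{\zeta\in\T:\dist(\zeta,E)\le1/n\}$ and put
$u_n(z)=-\int\log(1-\overline\zeta z)\,d\nu_n(\zeta)$. The function
$\re u_n$ is continuous on $\overline\D$ and attains its maximum $V_n$
everywhere on~$E_n$. Since $E$ has capacity zero, $V_n\to\infty$. Put
\[
v_n(z)=\frac{\log(2M)}{V_n}\,u_n(t_nz),
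\]
with $t_n\in(1-1/n,1)$ so close to $1$ that $\re v_n\ge\log M$ on~$E$. We
have $\re u_n\ge-\log2$, $|\im u_n|\le\pi/2$ and $\re(zu_n')\ge-1/2$.
Hence, uniformly on~$\overline\D$,
\[
-o(1)\le\re v_n\le\log(2M),\qquad \im v_n=o(1),\qquad
\re(zv_n')\ge-o(1).
\]
Also, $v_n$ and $v_n'$ tend to $0$ locally uniformly in
$\overline\D\setminus E$.

Let $\chi:\C\to[0,1]$ be smooth, equal to $1$ near $E$, and supported in
the interior of the set in the statement. Define
$h_n(z)=z\exp(\chi(z)v_n(z))$ for $z\in\overline\D$. Near $E$ this map is
holomorphic with $\re(zh_n'/h_n)>0$ for large~$n$. Elsewhere it tends to
the identity in~$C^1$. So it is a local diffeomorphism, and
$h_n(e^{it})=a(t)e^{ib(t)}$ with $b'>0$ and $a\le2M$. It therefore maps
$\overline\D$ homeomorphically onto a starlike set, and (b) and (c) hold.

For $r\geq1$ we define $h_n(re^{it})$ as follows. For $r\le3M$ its
argument is $b(t)$, and its modulus grows linearly from $a(t)$ to~$3M$.
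For $3M\le r\le4M$ its modulus is $r$, and its argument changes linearly
from $b(t)$ to~$t$. For $r\geq4M$ we take the identity. The resulting map
is bilipschitz, and (a) holds since $a(t)\ge M$ for $e^{it}\in E$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

\begin{defin}
A \emph{model} is a triple $(f,\Phi,W)$ with the following properties.
The set $W$ is a starlike domain with $\overline W\cap E=\emptyset$. The
map $\Phi:\C\to\C$ is quasiconformal, and conformal in~$\D$. The function
$f$ is holomorphic in $\Phi(W)$, and
\begin{equation}\label{conj}
f\circ\Phi=\Phi\circ g
\end{equation}
holds in a neighborhood of $W\cap\overline\D$.
\end{defin}

In the next three lemmas $(f,\Phi,W)$ is a model and $S$ is a system of
channels. We write $U=\Phi(\D)$, and $O\subset W$ is an open neighborhood
of $W\cap\overline\D$ in which \eqref{conj} holds. Note that
$W\cap E^*=\emptyset$ and that $\partial U$ has area zero. The first
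lemma extends a model along the circle, the second extends it to the
complement of the channels, and the third moves $E^*$ towards infinity.

\subsection{Extension along the circle}

\begin{lem}\label{stepA}
Let $Q\subset W\setminus\overline S$ be compact and starlike. There are
models $(f_m,\Phi_m,W_m)$ with $W_m\supset Q\cup\Omega$ such that
$\Phi_m\to\Phi$ uniformly and $f_m\to f$ locally uniformly in
$\Phi(\intr Q)$.
\end{lem}

\begin{proof}
Choose a bounded domain $W_0\supset Q$ with
$\overline{W_0}\subset W\setminus\overline S$. Choose $N$ in
Lemma~\ref{boxes} so small that $\overline N\cap E=\emptyset$ and
$\overline N\cap\overline{W_0}\subset O$. Put
$F=\Phi\circ g\circ\Phi^{-1}$. For large $m$, every component of $B_m$
which meets $W_0$ has its closure in $O$, so $F$ is holomorphic on its
image under~$\Phi$.

Let $D$ be any other component of~$B_m$. The map $g^{m-1}$ takes $g(D)$
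conformally to a component of $B_0$, and it takes $B_m\cap g(D)$
into~$B_1$. Hence the hyperbolic diameter of $B_m\cap g(D)$ in $g(D)$ is
bounded independently of $m$ and~$D$. By the quasiconformal Schwarz
lemma, the same is true of $\Phi(B_m\cap g(D))$ in $\Phi(g(D))$. We apply
Lemma~\ref{extension}, via Riemann maps, to
$F^{-1}:\Phi(g(D))\to\Phi(D)$. This replaces it by a map with the same
boundary values which is conformal in $\Phi(B_m\cap g(D))$.

Modifying $F$ in this way for all such $D$, we obtain a map $G_m$ on
$\Phi(N)$ to which Lemma~\ref{pullback} applies, with $K$ independent
of~$m$. Let $\Psi_m$ be the resulting conjugacy. The dilatations
$K(\Psi_m)$ are bounded, and $\Psi_m\to\Phi$ uniformly by
Lemma~\ref{boxes}(c). Since $G_m=f$ in $\Phi(N\cap W_0)$, we may extend
$G_m$ by $f$ to $\Phi(W_0)$.

Apply Lemma~\ref{transient} to $C=\Omega\setminus B_{m+1}$, taking $C'$
open and within distance $1/m$ of~$\Omega$. Restrict $G_m$ to
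\[
V_m=\Phi(W_0)\cup\Psi_m(B_{m+1}\cup C').
\]
This set is disjoint from $\Psi_m(S_0)=\Phi(S_0)$, and $G_m$ is
holomorphic at its points outside $Z=\Psi_m(C')$. An orbit starting in
$Z$ stays in $\Psi_m(N)$ until it leaves $V_m$, which it does in finite
time. Along this orbit $G_m^k=\Psi_m\circ g^k\circ\Psi_m^{-1}$. So
Lemma~\ref{straighten} applies with $K=K(\Psi_m)^2$. Here $\mu^0=0$,
because $\Psi_m(\Omega)\subset V_m$ and $\Psi_m=\Phi$ in~$S$. We obtain
coefficients $\mu_m$ and maps $\theta_m$ with bounded dilatations.

We claim that $\mu_m\to0$ a.e. Near a given point of $U$ we have
$\Psi_m^{-1}=\Phi^{-1}$, and hence $\mu_m=0$, for large~$m$. A point
outside $\overline U\cup\Phi(W_0)$ lies outside $V_m$ for large~$m$. This
proves the claim outside $\Phi(W_0)$. If the $f$-orbit of a point of
$\Phi(W_0)$ never leaves $\Phi(W_0)$, then $\mu_m=0$ at this point.
Otherwise $\mu_m$ is pulled back from the exit point by an iterate of $f$
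which does not depend on~$m$. The claim follows, and so $\theta_m\to\id$.

For large $m$ we have $\Psi_m(Q\cup\Omega)\subset V_m$. Take
$f_m=\theta_m\circ G_m\circ\theta_m^{-1}$ and $\Phi_m=\theta_m\circ\Psi_m$,
and let $W_m$ be a small starlike neighborhood of $Q\cup\Omega$.
\end{proof}

\subsection{Extension to the complement of the channels}

We say that a model with $W\supset\C\setminus S$ has a \emph{barrier} if
there is a compact set $X$ disjoint from $E^*$ such that, for all $k\ge1$,
\begin{equation}\label{barrier}
w\in\Phi(\partial S),\quad w,\dots,f^{k-1}(w)\notin\Phi(S)
\quad\Longrightarrow\quad f^k(w)\in\Phi(X).
\end{equation}
A point is called \emph{trapped} if its orbit is defined for all times
and tends to an attracting fixed point. This property persists under
small perturbations of the function near the closure of the orbit.

\begin{lem}\label{stepB}
Let $Q\subset W\setminus\overline S$ be compact and starlike, and suppose
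that $\Omega\subset W$. Let $\eps>0$, and let $P\subset\T$ be a finite set
of points whose orbits reach the complement of $Q$ before they
meet~$\overline S$. Then there are models $(f_n,\Phi_n,W_n)$ with
$W_n\supset\C\setminus S$, each having a barrier, such that
$\Phi_n\to\Phi$ uniformly and $f_n\to f$ locally uniformly in
$\Phi(\intr Q)$. Moreover, each point of $\Phi(P)$ is within $\eps$ of a
trapped point of $f_n$ whose orbit has its closure outside
$\Phi_n(\overline S)$.
\end{lem}

\begin{proof}
For each $x\in P$ choose $z$ very close to $x$ with $|z|>1$, and let $z'$
be the first point of its orbit outside~$Q$. Up to this point the orbit
lies in $O\setminus(\overline\D\cup\overline S)$. Let $Q_1\subset W$ be a
compact starlike neighborhood of $Q\cup\Omega$ containing none of the
points~$z'$. For small $\delta>0$,
\[
Q^+=Q_1\setminus\{r\zeta:r>1+\delta,\ \zeta\in\T,\
\dist(\zeta,\partial J)<\delta\}
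\]
is again such a neighborhood. Here $\partial J$ is the set of endpoints
of~$J$. The set $Q^+\cap\partial S$ consists of
$\overline\D\cap\partial S$ and the segments $[a,(1+\delta)a]$,
$a\in\partial J$. If $\delta$ is small, then for each
$y\in Q^+\cap\partial S$ there is $k\ge1$ with
\begin{equation}\label{edge}
g(y),\dots,g^{k-1}(y)\in O\cap\intr Q^+,\qquad g^k(y)\in S\setminus E^*.
\end{equation}
For $y\in\D$ this holds since $g^k(y)\to p$. For $y$ on one of the
segments it follows from the definition of a system of channels and
continuity.

We keep $f$ on $\Phi(Q^+)$ and now define it on a larger closed set $A$
as follows. On the image under $\Phi$ of each ray of
$\partial S\setminus Q^+$, let $f$ be the constant which makes it
continuous. Around the distinct points $\Phi(z')$ take small disjoint
closed disks, disjoint from $\Phi(Q^+\cup\overline S)$, and let $f$ map
each of them to its center. Let $A$ be the union of
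$\Phi(Q^+\cup\partial S)$ and these disks. As $Q^+\cup\partial S$ is
closed and starlike, Arakelian's theorem gives entire functions $e_n$
with $e_n\to f$ uniformly on~$A$.

Apply Lemma~\ref{boxes} with $\overline N\subset O\cap\intr Q^+$, and
Lemma~\ref{transient} with $C=\Omega\setminus B_1$. Choose a smooth
function $\psi:\C\to[0,1]$ equal to $1$ near $\Phi(C)$, with compact
support $Z\subset\Phi(C'\setminus\overline{B_2})$, such that $f'\neq0$ on
the support of~$\nabla\psi$. Put
\[
G_n=\psi f+(1-\psi)e_n.
\]
For large $n$ this is a quasiregular map of $\C$, holomorphic outside $Z$.
Its dilatation tends to $1$, and $G_n\to f$ uniformly on~$A$.

To conjugate $G_n$ to $g$, let $\chi$ be smooth with compact support in
$\Phi(B_1)$, and equal to $1$ near $\Phi(\overline{B_2})$ and near
$\Phi(\Omega)\cap\operatorname{supp}(1-\psi)$. The maps
$\widetilde G_n=f+\chi(G_n-f)$ tend to $f$ in $C^1$ on $\Phi(N)$. They
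agree with $G_n$ in a fixed neighborhood of $\Phi(\Omega)$, and with
$e_n$ in a fixed neighborhood of $\Phi(\overline{B_2})$. Hence
Lemma~\ref{pullback} applies to $\widetilde G_n$ for large $n$, with $m=1$
and $K=2$, and yields maps~$\Psi_n$. By induction on $k$, the equation
$\widetilde G_n\circ\Psi_n=\Psi_n\circ g$ shows that $\Psi_n\to\Phi$
outside~$B_k$. Since the dilatations are bounded, $\Psi_n\to\Phi$
uniformly. Thus there is a neighborhood $N'$ of $\Omega$ in which
$G_n\circ\Psi_n=\Psi_n\circ g$ for all large~$n$.

Shrink the sectors of $S$ slightly to a union $S'$ of open sectors with
$S_0\cup E\subset S'$, $\overline{S'}\subset S$ and
$\overline\D\setminus S'\subset N'$. Put $W_n=\C\setminus\overline{S'}$
and $V=\Phi(W_n)=\Psi_n(W_n)$. For large $n$, every $G_n$-orbit starting
in the compact set $Z$ leaves $V$ within $k_0$ steps. So
Lemma~\ref{straighten} applies to $G_n|_V$ with $K\le K(G_n)^{k_0}$ and
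$\mu^0=0$. The resulting maps $\theta_n$ tend to the identity. We take
$f_n=\theta_n\circ G_n\circ\theta_n^{-1}$ and $\Phi_n=\theta_n\circ\Psi_n$.

By \eqref{edge} and compactness, there is a compact set $X$ disjoint from
$E^*$ such that \eqref{barrier} holds for every map that is uniformly
close enough to $f$ on~$A$. In particular it holds for $G_n$ if $n$ is
large. Since $\Psi_n=\Phi$ on $\overline S$, the new model has a barrier,
with the compact set $\Psi_n^{-1}(\Phi(X))$. Finally, for large $n$ the
map $G_n$ sends each of the added disks holomorphically into its
interior, and the orbit of each $\Phi(z)$ enters one of them. So the
points $\theta_n(\Phi(z))$ are trapped.
\end{proof}

\subsection{Moving the singularities towards infinity}

\begin{lem}\label{stepC}
Suppose that $W\supset\C\setminus S$ and that the model has a barrier.
Let $R>0$. Then there are models $(f_n,\Phi_n,\C\setminus\overline S)$
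with $|\Phi_n|>R$ on $E^*$ such that $\Phi_n\to\Phi$ locally uniformly in
$\overline\D\setminus\Sigma(g)$. Moreover, there are homeomorphisms
$\theta_n$ tending uniformly to the identity with
$f_n=\theta_n\circ f\circ\theta_n^{-1}$ and
$\Phi_n(\overline S)=\theta_n(\Phi(\overline S))$.
\end{lem}

\begin{proof}
Put $A=\Phi(\C\setminus S)$. For $Y\subset S\setminus X$ and $k\ge1$ let
\[
A_k(Y)=\{w: w,\dots,f^{k-1}(w)\in A,\ f^k(w)\in\Phi(Y)\}.
\]
These sets are disjoint for different $k$, and by \eqref{barrier} they do
not meet~$\partial A$. By induction on $k$, it follows that if $Y$ is
connected and a branch of $f^{-k}$ on $\Phi(Y)$ takes one value in
$A_k(Y)$, then it takes all its values there.

\smallskip\noindent\emph{Step 1: inverse branches near $E$.}
Choose $M>2$ with $|\Phi(z)|>R+1$ for $|z|\ge M$. Let $r_0$ be given by
Lemma~\ref{expansion}(b) for $\Omega$ and a small neighborhood of
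$\Omega$ in~$O$. Cover $E$ by the interiors of finitely many disjoint
closed arcs $I_i$, and put
\[
H_i=\{r\zeta:|r-1|\le\eps,\ \zeta\in I_i\}.
\]
We take the arcs and $\eps$ so small that each $H_i$ lies in a disk of
radius $r_0$ centered on $\T$, and that $r\zeta\in S\setminus X$ whenever
$r\ge1-\eps$ and $\zeta\in I_i$. For each $w\in\overline U\cap A_k(H_i)$,
Lemma~\ref{expansion}(b) and \eqref{conj} give a branch $\kappa$ of
$f^{-k}$, defined near $\Phi(H_i)$, with $w\in\kappa(\Phi(H_i))$. We call
$k$ its \emph{level}, and we denote the set of all these branches
by~$\mathcal K_i$. There are finitely many of each level, and the
diameter of $\kappa(\Phi(H_i))$ tends to $0$ as the level grows.

\smallskip\noindent\emph{Step 2: continuation along thin tubes.}
The metric with density
\begin{equation}\label{metric}
\lambda(w)=\frac1{(2+|w|)\log(2+|w|)}
\end{equation}
is complete on $\C$ and has finite area. For $\zeta\in\intr I_i$ put
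$\sigma_\zeta=[\zeta,4M\zeta]$. Continue each $\kappa\in\mathcal K_i$
along $\Phi(\sigma_\zeta)$ as far as possible, and let $\ell_\kappa(\zeta)$
be the $\lambda$-length of the image curve. As $\zeta$ varies, these
curves fill the quasiconformal image under $\kappa\circ\Phi$ of an open
subset of a sector. The images belonging to different $\kappa$ are
disjoint. For different levels this was noted above, and for equal levels
it follows from the uniqueness of analytic continuation. The
Cauchy--Schwarz inequality gives
\[
\int_{I_i}\sum_{\kappa\in\mathcal K_i}\ell_\kappa(\zeta)^2\,|d\zeta|
\le K(\Phi)\log(4M)\iint_\C\lambda^2\,dx\,dy<\infty.
\]
So we can choose $\zeta_i\in\intr I_i$ for which the sum is finite and
$\Phi(\sigma_{\zeta_i})$ contains no critical value of an iterate of~$f$.
Write $\sigma_i=\sigma_{\zeta_i}$.

A curve of finite $\lambda$-length has an endpoint in~$\C$. For our
curves this endpoint lies in the closed set $A_k(\sigma_i)\subset\intr A$
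and is not a critical point of~$f^k$. Hence every
$\kappa\in\mathcal K_i$ continues along all of $\Phi(\sigma_i)$. The
curves start in the compact set $\overline U$ and
$\ell_\kappa(\zeta_i)\to0$. So the Euclidean diameter of
$\kappa(\Phi(H_i\cup\sigma_i))$ tends to $0$ as the level grows.

Fix a level $k_1$ at which each of the sets
$\Phi^{-1}(\kappa(\Phi(H_i\cup\sigma_i)))$ lies in a disk of radius $r_0$
centered on~$\T$. Let $I_i'\subset I_i$ be a short closed arc around
$\zeta_i$ and put
\[
Y_i=H_i\cup\{r\zeta:1\le r\le4M,\ \zeta\in I_i'\}.
\]
If $I_i'$ is short enough, the finitely many branches of level at most
$k_1$ are defined near $\Phi(Y_i)$, and at level $k_1$ the images of
$Y_i$ still lie in those disks. By Lemma~\ref{expansion}(b), all branches
of higher level are then defined near $\Phi(Y_i)$ as well, and the
diameters of the sets $\kappa(\Phi(Y_i))$ tend to~$0$. These sets are
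exactly the components of the sets $A_k(Y_i)$ that meet~$\overline U$.
We call them \emph{pullbacks}. They are pairwise disjoint and lie
in~$\intr A$.

\smallskip\noindent\emph{Step 3: a map commuting with $f$.}
Choose closed arcs $I_i''\subset\intr I_i$ whose interiors cover~$E$, and
let $h_n$ be given by Lemma~\ref{comb} for $I=\bigcup I_i''$. There is a
diffeomorphism $\eta$ of $\C$ which preserves $|z|$, is supported in a
compact subset of $S\setminus\overline\D$, and maps
$\{r\zeta:1-\eps\le r\le4M,\ \zeta\in I_i''\}$ into $Y_i$ for each~$i$.
It is obtained by compressing $I_i''$ into $I_i'$, within $I_i$, as $r$
grows from $1+\eps/2$ to $1+\eps$, and undoing this beyond $r=4M$. The
map
\[
\tau_n^0=(\Phi\circ\eta)\circ h_n\circ(\Phi\circ\eta)^{-1}
\]
is the identity outside the sets $\Phi(Y_i)$. Let $\tau_n=\tau_n^0$ on
these sets, let $\tau_n=\kappa\circ\tau_n^0\circ\kappa^{-1}$ on each
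pullback $\kappa(\Phi(Y_i))$, and let $\tau_n=\id$ elsewhere. Then
$\tau_n(A)=A$. The map $\tau_n$ is quasiconformal, being the uniform
limit of maps in which only finitely many pullbacks are used.

We claim that $f\circ\tau_n=\tau_n\circ f$ near every point
$w_0\in\overline U\cap\intr A$. Let $\mathcal Y$ consist of the sets
$\Phi(Y_i)$ and all pullbacks. It suffices to show that a point $w$ near
$w_0$ lies in a pullback if $f(w)$ lies in a member of~$\mathcal Y$. This
is clear if $w_0\in U$. If $w_0\in\partial U$, then $f$ is injective on a
neighborhood $D\subset\intr A$ of $w_0$ with
$f(D\cap\overline U)=f(D)\cap\overline U$. For a member of $\mathcal Y$
contained in $f(D)$, the preimage in $D$ is connected and meets
$\overline U$, so it lies in a pullback. Only finitely many other members
come close to $f(w_0)$, and those not containing $f(w_0)$ can be ignored.
If one contains $f(w_0)$, then $w_0$ lies in a pullback, and near $w_0$
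this pullback is its full preimage. This proves the claim.

\smallskip\noindent\emph{Step 4: straightening.}
Put $\Psi_n=\tau_n\circ\Phi\circ\eta$. As $\eta=\id$ near $\overline\D$,
the claim gives $f\circ\Psi_n=\Psi_n\circ g$ near
$\overline\D\setminus\overline S$. On $\overline S$ we have
$\Psi_n=\Phi\circ\eta\circ h_n$. Hence
$\Psi_n(\overline S)=\Phi(\overline S)$ and $|\Psi_n|>R+1$ on~$E^*$.
Moreover, $\Psi_n\to\Phi$ locally uniformly in
$\overline\D\setminus\Sigma(g)$. Indeed, all but finitely many members of
$\mathcal Y$ are small, and on each of the others
Lemma~\ref{comb}(b) applies.

Apply Lemma~\ref{straighten} with $V=\intr A$, $G=f$, $\Psi=\Psi_n$ and
$Z=\emptyset$. For large $n$, the dilatation of the coefficient $\mu_n^0$
is at most $2K(\Phi\circ\eta)$. On $U$ we have $\mu_n^0\to0$ by
Lemma~\ref{comb}(b). At each point outside
$\overline U\cup\Phi(\eta(E^*))$ we have $\mu_n^0=0$ for large $n$, by
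Lemma~\ref{comb}(c). Thus $\mu_n^0\to0$ a.e. Since $V$ and $G$ do not
depend on $n$, also $\mu_n\to0$ a.e., and hence $\theta_n\to\id$. We take
$\Phi_n=\theta_n\circ\Psi_n$.
\end{proof}

\subsection{The limit}

We construct models $(f_n,\Phi_n,W_n)$ with $|\Phi_n|>n$ on $E^*$,
starting from $(g,\id,D(0,\frac12))$ for $n=0$. Suppose that the $n$-th
model and a compact set $L_n\subset\Phi_n(W_n)$ are given. Choose a
compact starlike set $Q\subset W_n$ with $L_n\subset\Phi_n(\intr Q)$. By
Lemma~\ref{expansion}(a) there is a finite set $P\subset\T$ whose orbits
leave $Q$ without meeting $E$, and such that $\Phi_n(P)$ is
$2^{-n}$-dense in $\Phi_n(\T)$. Choose a system of channels $S_n$ whose
closure avoids $Q$, these finite pieces of orbits, and
$\Phi_n^{-1}(\overline{D(0,n)})$. We let its inner radius $\rho_n$
increase to~$1$.

Let a compact set $C_n\subset\overline\D\setminus\Sigma(g)$ and a number
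$\eps_n>0$ be given; they may depend on~$S_n$. Applying
Lemmas~\ref{stepA}, \ref{stepB} and~\ref{stepC} in turn, we obtain a
model with $W_{n+1}=\C\setminus\overline{S_n}$ and the following
properties.
\begin{itemize}
\item[(i)] $|\Phi_{n+1}|>n+1$ on $E^*$, and $|\Phi_{n+1}|>n$ on
$\overline{S_n}$. In particular $\overline{D(0,n)}\subset\Phi_{n+1}(W_{n+1})$.
\item[(ii)] $L_n\subset\Phi_{n+1}(W_{n+1})$, $\ |f_{n+1}-f_n|<\eps_n$ on
$L_n$, and $|\Phi_{n+1}-\Phi_n|<\eps_n$ on~$C_n$.
\item[(iii)] There is a finite set of trapped points of $f_{n+1}$ which
comes within $2^{1-n}$ of every point of $\Phi_n(\T)$.
\end{itemize}

We start with $L_0=\{0\}$, and let $L_{n+1}$ contain $L_n$,
$\overline{D(0,n)}$ and a neighborhood of the closures of the orbits
in~(iii). We let the interiors of the sets $C_n$, relative to
$\overline\D$, increase to $\overline\D\setminus\Sigma(g)$. We also
require that $C_{n+1}$ contains $\overline{D(0,\rho_{n+1})}$ and a point
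$z_n\in S_n$ of the $g$-orbit of~$0$, and that
$C_0\supset\overline{D(0,\frac12)}$. Finally we take the $\eps_n$ so
small that $\sum\eps_n<\frac14$ and that the points in (iii) remain
trapped for the limit function.

Then $f_n$ converges locally uniformly to an entire function~$f$, and
$\Phi_n$ converges locally uniformly in $\overline\D\setminus\Sigma(g)$
to a continuous function~$\phi$. It is nonconstant in $\D$, and hence
univalent there. The equation $f\circ\phi=\phi\circ g$ holds in
$D(0,\frac12)$, and therefore in~$\D$. So $U=\phi(\D)$ is invariant, and
by Montel's theorem it lies in an invariant Fatou component~$U^*$.

By (i) and (ii), $|\phi(z_n)|>n-1$. Thus the orbit of $\phi(0)$ is
unbounded, and so $f^k\to\infty$ in $U^*$, by the classification of
invariant Fatou components. By the Carath\'eodory kernel theorem, every
point of $\partial U$ is a limit of points of the curves $\Phi_n(\T)$.
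By (iii) it is a limit of points with bounded orbit, so it does not lie
in~$U^*$. Hence $U^*=U$. The function $f$ is not affine, as it has both
an attracting fixed point and an unbounded orbit. It is not a polynomial
of higher degree either, as $U$ is simply connected. So $f$ is
transcendental and $U$ is a Baker domain.

Again by (i) and (ii), $|\phi(r\zeta)|>n-1$ for $\zeta\in E$ and
$\rho_n\le r\le\rho_{n+1}$. Thus $E\subset\Theta$. Suppose that $g$ is
analytic at $\xi\in\T$ and $g(\xi)\in\Theta$. Then $\phi$ has angular
limit $\infty$ at $g(\xi)$, so $f(\phi(r\xi))=\phi(g(r\xi))\to\infty$ as
$r\to1$, and hence $\xi\in\Theta$. Therefore
$\Sigma(g)\subset\overline\Theta\subset\Xi$. The continuity of $\phi$ on
$\overline\D\setminus\Sigma(g)$ gives $\Xi\subset\Sigma(g)$. This
completes the proof of Theorem~\ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{proof2}

We use Pfluger's theorem~\cite[Chapter~9]{Pommerenke} in the following
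form. A compact set $A\subset\T$ has capacity zero if and only if there
is a nonnegative Borel density in $L^2(\D)$ for which every locally
rectifiable path in $\D$ ending on $A$ has infinite length.

(a) In view of Theorem~\ref{thm1}, we only have to show that $\Sing(g)$
has capacity zero if $f\circ\phi=\phi\circ g$ for a Baker domain
$U=\phi(\D)$. Let $A\subset\T$ be the set where the singular values
accumulate, and let $\lambda_A$ be a density for $A$ as above. Since $f$
is entire, $g$ has bounded valence on each set $D_j=\{|\phi|<j\}$. Hence,
with $\lambda$ as in \eqref{metric} and suitable constants $c_j>0$, the
density
\[
(\lambda\circ\phi)\,|\phi'|
+\sum_{j=1}^\infty c_j\mathbf 1_{D_j}\,(\lambda_A\circ g)\,|g'|
\]
is in $L^2(\D)$. Suppose that a path $\Gamma$ ending at $\xi\in\T$ has
finite length for this density. It suffices to show that
$\xi\notin\Sing(g)$.

The path $\phi\circ\Gamma$ ends at a finite point $w_0\in\partial U$. So
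$\phi\circ g\circ\Gamma$ ends at $f(w_0)\in\partial U$, and therefore
$g\circ\Gamma$ ends at a point $\zeta\in\T$;
see~\cite[Proposition~2.14]{Pommerenke}. A tail of $\Gamma$ lies in some
$D_j$, so a tail of $g\circ\Gamma$ has finite $\lambda_A$-length. Thus
$\zeta\notin A$, and there is a disk $\Delta$ around $\zeta$ containing no
singular value. Let $\gamma$ be the branch of $g^{-1}$ in $\Delta\cap\D$
which maps a tail of $g\circ\Gamma$ to a tail of~$\Gamma$. We have
$|\gamma(z)|\to1$ as $|z|\to1$. By reflection, $\gamma$ extends
univalently across $\zeta$, with $\gamma(\zeta)=\xi$. Its inverse is an
analytic continuation of $g$ to~$\xi$.

(b) Passing to a compact subset, we may assume that $A$ has positive
capacity and length zero. For each $n\ge1$, cover $A$ by finitely many
arcs $I$ which meet $A$ and have total length at most~$2^{-n}$. Let $B$
be the Blaschke product with a zero at $(1-|I|)\zeta_I$ for each of these
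arcs, where $\zeta_I$ is the midpoint of~$I$. Then $\Sing(B)=A$, and
every point of $A$ is a nontangential limit of zeros of~$B$. Fix
$\zeta\in\T\setminus A$. Choose an automorphism $T$ of $\D$ such that
$g=T\circ B$ satisfies $g(\zeta)=\zeta$ and $|g'(\zeta)|<1$. Then $g$ has
no fixed point in~$\D$.

Suppose that $f\circ\phi=\phi\circ g$ with $f$ entire and $\phi$
univalent. By Beurling's theorem~\cite[Theorem~9.19]{Pommerenke}, $\phi$
has a finite angular limit $w_0$ at some point of~$A$. Then $f$ takes the
value $\phi(T(0))$ on a sequence of distinct points tending to~$w_0$. So
$f$ is constant, a contradiction.

\section{Proof of Theorem \ref{thm3}}\label{proof3}

Let $H=\{z:\re z\ge0\}$. Let $\mathcal E$ be the set of entire functions
$f$, other than translations, with $|f(z)-z-2|\le1$ on~$H$. These
functions are transcendental. With the topology of locally uniform
convergence, $\mathcal E$ is a nonempty open subset of a complete metric
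space, and hence a Baire space.

Let $f\in\mathcal E$. On $H$ we have $\re f^n\ge n$ and
$|f^{n+1}-f^n|\le3$. So $H$ lies in a Baker domain $U_f$, which is doubly
parabolic; see~\cite[Section~2]{BFJK}. Hence the hyperbolic distance in
$U_f$ between $f^n(w)$ and $f^n(1)$ tends to $0$, locally uniformly for
$w\in U_f$; see~\cite{Pommerenke79}. As $f^n(1)=O(n)$, Koebe's theorem
gives $f^n(w)-f^n(1)=o(n)$. Thus each compact subset of $U_f$ is mapped
into $\intr H$ by some iterate, and so it lies in $U_{\tilde f}$ for all
$\tilde f\in\mathcal E$ near~$f$. Repelling periodic points also persist,
and they are dense in the Julia set. By the kernel theorem, the conformal
map $\phi_f:\D\to U_f$ with $\phi_f(0)=1$ and $\phi_f'(0)>0$ therefore
depends continuously on~$f$.

For a disk $\Delta$ centered on $\T$, let $\mathcal E_\Delta$ be the open
set of those $f$ for which $|f(\phi_f(z))-1|<\frac12$ for some
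$z\in\Delta\cap\D$. Suppose that $f\in\mathcal E_\Delta$ for all $\Delta$
with rational radius and center in a countable dense subset of~$\T$. Then
the modulus of the associated inner function does not tend to $1$ at any
point of $\T$, so every point of $\T$ is a singularity. By Baire's
theorem it suffices to show that each $\mathcal E_\Delta$ is dense.

Fix $\Delta$ and $f\in\mathcal E$, and write $\phi=\phi_f$, $U=U_f$ and
$g=\phi^{-1}\circ f\circ\phi$. After a small perturbation we may assume
that $\sup_H|f(z)-z-2|<1$. A standard extremal length estimate gives the
following.
\begin{itemize}
\item[$(*)$] For each $\delta>0$ there is $R$ such that, for all
$\tilde f\in\mathcal E$ near $f$, the preimage under $\phi_{\tilde f}$ of
any curve in $U_{\tilde f}\setminus D(0,R)$ has diameter less
than~$\delta$.
\end{itemize}
In particular, $\phi^{-1}(w)\to p$ as $w\to\infty$ in~$H$.

Since $U$ is doubly parabolic, $\Sigma(g)=\T$;
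see~\cite[Theorem~2.24]{Bargmann}. So some $\xi\in\Delta\cap\T$ with
$\xi\neq p$ is mapped to $\Sing(g)\cup\{p\}$ by an iterate of $g$ which
is analytic at~$\xi$. The cluster set of $g$ at a singularity
is~$\overline\D$; see~\cite[Theorem~II.6.6]{Garnett}. Hence there is $k$
such that $\re f^k\circ\phi$ is unbounded above near~$\xi$. We take the
smallest such $k$ and note that $k\ge1$. Shrinking $\Delta$, we may
assume that $\Delta=D(\xi,2\delta)$, that $p\notin\overline\Delta$, and
that for some $M>0$
\begin{equation}\label{minimal}
\re f^j\le M\quad\text{on }\phi(\Delta\cap\D)\quad\text{for }0\le j<k.
\end{equation}

With $R$ as in $(*)$, choose $w_0\in\phi(D(\xi,\delta)\cap\D)$ such that
$(f^k)'(w_0)\ne0$ and $\re f^k(w_0)>M+\max_{|w|\le R}|f^k(w)|$. By the
Gross star theorem~\cite[Chapter~XI]{Nevanlinna}, the branch of $f^{-k}$
taking $f^k(w_0)$ to $w_0$ can be continued along some ray on which the
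real part increases. The image of this ray is a simple curve
$\Gamma\subset U\setminus D(0,R)$ from $w_0$ to~$\infty$. By $(*)$ we have
$\phi^{-1}(\Gamma)\subset\Delta$, and so $\Gamma\cap H$ is bounded. For
$1\le j\le k$ we have $\re f^{k-j}>M$ on $f^j(\Gamma)$, so
$f^j(\Gamma)\cap\Gamma=\emptyset$ by \eqref{minimal}. For $j\ge k$ we
have $f^j(\Gamma)\subset H$.

Let $L$ be any closed disk, and join $1$ to $w_0$ by an arc
$\Gamma_0\subset U$. Split $\Gamma$ at a point $w_1$ into a compact arc
$\Gamma_1$ and a tail $\Gamma_2$ which avoids $L$, $H$ and the sets
$f^j(\Gamma_0)$, $j\ge0$. Choose $n\geq2$ with
$f^n(\Gamma_0\cup\Gamma_1)\subset\intr H$. Let $C$ be a compact
neighborhood of $\bigcup_{1\le j<n}f^j(\Gamma_0\cup\Gamma_1)$ which is
disjoint from~$\Gamma_2$. Let $A$ be the union of
$H\cup L\cup\Gamma_0\cup\Gamma_1\cup C$ with its bounded complementary
components. Since $\Gamma_2$ is unbounded, it meets $A$ only at~$w_1$.
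Let $\sigma$ be a subarc of $\Gamma_2$ from $w_1$ to another point~$w_2$.

Define $F=f$ on~$A$. Let $F$ map $\sigma$ continuously from $f(w_1)$ back
along $f(\Gamma_1)$ and $f(\Gamma_0)$ to $f(1)$, and then along a segment
to $F(w_2)=1$. By Arakelian's theorem, $F$ can be approximated uniformly
on $A\cup\sigma$ by an entire function~$\tilde f$. If the approximation
is close, then $\tilde f\in\mathcal E$, $|\tilde f(w_2)-1|<\frac12$, and
$\tilde f^n$ maps $\Gamma_0\cup\Gamma_1\cup\sigma$ into~$\intr H$. So this
curve lies in~$U_{\tilde f}$. If in addition $L$ is a large disk centered
at $0$, then $\tilde f$ is as close to $f$ as we wish, and hence
$\phi_{\tilde f}^{-1}(w_0)\in D(\xi,\delta)$. Applying $(*)$ to
$\Gamma_1\cup\sigma$ gives $\phi_{\tilde f}^{-1}(w_2)\in\Delta$. Thus
$\tilde f\in\mathcal E_\Delta$, which completes the proof.

\end{document}
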